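\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GN}{G_{\mathrm N}}
\newcommand{\hN}{h_{\mathrm N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{The Plasma-Charge Model in a Convex Domain:\\ A Short Proof of Global Well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wu's theorem \cite{Wu26a}: the Vlasov-Poisson system with moving point charges in a bounded convex domain, with a Neumann potential and an absorbing or reflecting wall, has unique global classical solutions. One argument covers both walls. It rests on the formula for the second derivative of the distance between two trajectories, and reflections enter only through their total impulse. It needs no higher moments, no case analysis of bounces and no compensated integrability. Proofs of the Robin function estimate and of local well-posedness are included.

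{\bf MR Subject Classification:} 35Q83 (Primary), 35A09, 82D10 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be bounded and convex. A plasma with distribution function $f(t,x,v)\ge0$ moves in $\Omega$ together with $M$ point charges of the same sign, with positions $\xi_\alpha(t)$ and velocities $\eta_\alpha(t)$. The Neumann plasma-charge model of \cite{Wu26a} reads
\begin{align}
&\partial_tf+v\cdot\nabla_xf+F\cdot\nabla_vf=0,\qquad F=E+\sum_\alpha\nabla_x\GN(x,\xi_\alpha),\qquad E=\nabla_x\phi,\label{vlasov}\\
&\phi(t,x)=\int_\Omega \GN(x,y)\rho(t,y)\dd y+\psi(x),\qquad \rho=\int_{\R^3}f\dd v,\label{poisson}\\
&\dot\xi_\alpha=\eta_\alpha,\qquad
\dot\eta_\alpha=\underbrace{E(t,\xi_\alpha)}_{\text{plasma}}+\underbrace{\sum_{\beta:\beta\ne\alpha}\nabla_x\GN(\xi_\alpha,\xi_\beta)}_{\text{other charges}}+\underbrace{\nabla H(\xi_\alpha)}_{\text{wall}}.\label{newton}
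\end{align}
Here $\GN$ is the Neumann Green function and $R$ is its Robin function (see Section~\ref{sec-green}). The potentials
\[
\psi(x)=-\int_{\partial\Omega}\GN(x,y)\hN(y)\dd S_y,\qquad
H(x)=\frac12R(x)-\int_{\partial\Omega}\GN(x,y)h^{\rm cha}(y)\dd S_y
\]
are determined by given functions $\hN$ and $h^{\rm cha}$. The initial data are $\mathring f$, $\mathring\xi_\alpha$, $\mathring\eta_\alpha$.

Write $\Pi=\Omega\times\R^3$ and $\Gamma=\partial\Omega\times\R^3$, and let $n=n_x$ be the outer unit normal. The grazing set and the incoming set are
\[
\Gamma_0=\{(x,v)\in\Gamma:v\cdot n_x=0\},\qquad \Gamma_+=\{(x,v)\in\Gamma:v\cdot n_x<0\}.
\]
On $\Gamma_+$ we impose one of the conditions
\begin{align}
f(t,x,v)&=g(t,x,v)&&\text{(absorption, with given inflow $g$)},\label{absorb}\\
f(t,x,v)&=f(t,x,\mathcal R_xv),\quad \mathcal R_xv=v-2(v\cdot n_x)n_x&&\text{(reflection)}.\label{reflect}
\end{align}

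\begin{remark}
Formula \eqref{poisson} gives $\partial_n\phi=\hN$ and $\Delta\phi=\rho-|\Omega|^{-1}\big(\int_\Omega\rho-\int_{\partial\Omega}\hN\big)$. It therefore solves $\Delta\phi=\rho$, $\partial_n\phi=\hN$ whenever that problem has a solution. Under reflection this is so at all times if $\int_\Pi\mathring f=\int_{\partial\Omega}\hN$, as assumed in \cite{Wu26a}. Under absorption the mass may vary and the balance may be lost; compare \cite[Remark 1.5]{Wu26b}. We then take \eqref{poisson}, the formula used in the construction of \cite[Section 3]{Wu26a}, as the definition of $\phi$.
\end{remark}

\subsection{Background}

Without charges or walls, global classical solutions in three dimensions were obtained by Pfaffelmoser \cite{Pfa92} and Schaeffer \cite{Sch91}, who followed characteristics, and by Lions and Perthame \cite{LP91}, who propagated moments.

A wall brings the singularity of the grazing set, which Guo \cite{Guo94} controlled by a velocity lemma. Convex domains were treated by Hwang \cite{Hwa04} for absorption and by Hwang and Vel\'azquez \cite{HV10} for reflection.

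Repulsive point charges were introduced by Caprino and Marchioro \cite{CM10}. The problem in $\R^3$ was solved by Marchioro, Miot and Pulvirenti \cite{MMP11}, and moments were studied in \cite{DMS15}. Wu combined charges with a wall, first for fixed charges \cite{Wu24} and then for moving ones \cite{Wu26a}. The latter paper gives two separate global arguments. For absorption it extends the Lions-Perthame method by singular moments. For reflection it extends Pfaffelmoser's method, with two time steps and an analysis of the possible bounce patterns of two trajectories. We know of no other proof of these theorems.

More recently, Serre's compensated integrability \cite{Ser19} has led to a third method, based on the bound $\rho\in L^2_{t,x}$. It gives a short continuation argument for a reflecting wall without charges \cite{Wu26b}. Wang \cite{Wan26a} used it, through Brenier's theorem, to propagate moments for one charge without a wall. Neither paper covers \eqref{vlasov}--\eqref{newton}, and both depend on results from optimal transport that are not needed here.

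\subsection{Main results}

We assume that
\begin{equation}\label{A1}
\partial\Omega\in C^4,\qquad \hN\in C^2(\partial\Omega),\qquad \hN>0,\qquad h^{\rm cha}\in C^3(\partial\Omega).
\end{equation}
The data are regular and avoid the singular sets:
\begin{equation}\label{A2}
\left\{\begin{aligned}
&\text{the points }\mathring\xi_\alpha\in\Omega\text{ are distinct},\qquad 0\le\mathring f\in C_c^1(\bar\Pi),\qquad 0\le g\in C^1_c([0,\infty)\times\Gamma_+),\\
&\supp\mathring f\text{ meets neither }\Gamma_0\text{ nor any of the sets }\{x=\mathring\xi_\alpha\}.
\end{aligned}\right.
\end{equation}
Finally, put $\mathring f_1=-v\cdot\nabla_x\mathring f-F(0,x)\cdot\nabla_v\mathring f$. The compatibility conditions on $\Gamma_+$ are
\begin{equation}\label{A3}
\left\{\begin{aligned}
&\mathring f=g(0,\cdot),\quad \mathring f_1=\partial_tg(0,\cdot)&&\text{for \eqref{absorb}},\\
&\mathring f(x,v)=\mathring f(x,\mathcal R_xv),\quad \mathring f_1(x,v)=\mathring f_1(x,\mathcal R_xv)&&\text{for \eqref{reflect}}.
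\end{aligned}\right.
\end{equation}
In \cite{Wu26a} the reflection conditions are expressed in boundary coordinates. The invariant form \eqref{A3} is satisfied by every $C^1$ solution, so it excludes none of the solutions considered there.

A \emph{classical solution} on $[0,T]$ consists of $0\le f\in C^1_c([0,T]\times\bar\Pi)$ and $\xi_\alpha\in C^2([0,T];\Omega)$ that satisfy the equations and the initial and boundary conditions, and such that the charges meet neither one another nor the support of $f$.

\begin{theorem}[Local well-posedness]\label{thm-local}
Assume \eqref{A1}--\eqref{A3}. The system \eqref{vlasov}--\eqref{newton}, with \eqref{absorb} or \eqref{reflect}, has a unique maximal classical solution on an interval $[0,T_*)$. If $|v|+\sum_\alpha|x-\xi_\alpha(t)|^{-1}$ is bounded on $\supp f(t)$, uniformly for $t<T_*$, then $T_*=\infty$.

For $T<T_*$ we have $\phi\in C^1([0,T];C^1(\bar\Omega))\cap C([0,T];C^2(\bar\Omega))$. In the reflection case, if $\mathring f\in C^{1,\mu}$ and $\hN\in C^3$, then $f\in L^\infty(0,T;C^{1,\lambda}(\bar\Pi))$ and $\phi\in L^\infty(0,T;C^{3,\lambda}(\bar\Omega))$ for $0<\lambda<\mu\le1$.
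\end{theorem}

\begin{theorem}[Global well-posedness]\label{thm-global}
For both boundary conditions, $T_*=\infty$. Moreover, there is a constant $C$, depending only on the data, such that
\[
|v|^2+\sum_\alpha\frac1{|x-\xi_\alpha(t)|}\le Ce^{Ct}\qquad\text{for all }t\ge0,\ (x,v)\in\supp f(t).
\]
\end{theorem}

Theorem~\ref{thm-global} contains both global theorems of \cite{Wu26a} (Theorems 3 and 4 there). No result of that paper is used in the proofs. We do not revisit its local Dirichlet theory or its desingularization limit.

\subsection{Main ideas and contributions}

The global argument occupies Section~\ref{sec-global}. Its main tool is the identity
\begin{equation}\label{radial}
\frac{\mathrm d^2}{\mathrm dt^2}|z|=\frac{|z\times\dot z|^2}{|z|^3}+\frac{z}{|z|}\cdot\ddot z
\end{equation}
for a curve $z(t)$ in $\R^3\setminus\{0\}$. Suppose that speeds are at most of order $Q$, and consider a time interval of length of order $1/Q$.

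\begin{itemize}
\item \textit{The wall and the charges.} The velocity of each particle has total variation $O(Q)$, reflections included. Near a charge this follows from \eqref{radial} and repulsion. Elsewhere it follows from the classical virial identity for the pressure on a wall. Nothing else about reflections is used in estimating the field.

\item \textit{The plasma field.} Take for $z$ the difference of two particle trajectories. Then the first term on the right of \eqref{radial} has time integral $O(Q)$, however often the particles bounce. This term controls the Coulomb kernel $|z|^{-2}$ outside a thin cylinder in velocity space. It replaces the comparison of trajectories with straight lines, which is the step that reflections obstruct in \cite{HV10,Wu26a}.

\item \textit{The Robin function.} Green's formula writes the regular part of $\GN$ as an average of $\GN$ over solid angles. Two uses of this formula give the repulsion of the charges by the wall, without layer potential expansions.
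\end{itemize}

Several ingredients are borrowed. The pointwise energy, the time step $1/Q$ and the velocity threshold $Q^{3/4}$ come from \cite{CM10,MMP11}. The separation of wall and charges on short intervals comes from \cite{Wu24}, and splitting phase space into three regions goes back to \cite{Pfa92,Sch91}. Virial identities for the distance to a charge are used in \cite{MMP11,DMS15}; for \eqref{radial} in that role, see \cite[Lemma 2.2]{Wan26a}. The first term on the right of \eqref{radial} is the Morawetz term of kinetic moment lemmas \cite{LP92}, and applying it to pairs is in the spirit of interaction Morawetz estimates \cite{CKSTT}. Related estimates on the relative motion of pairs, combined with compensated integrability, appear in \cite{Kat26,Wan26b}. Section~\ref{sec-local} follows the usual scheme of \cite{Bat77,Guo94,HV10}.

\subsection{Notation}

We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, and $B_r$ for the ball of radius $r$ about $0$ in $\R^3$. The symbol $\Lip$ denotes the Lipschitz constant in $x$, and $\Var$ denotes total variation in time, including jumps. Unless other dependence is stated, $C$ and the constants in $O(\cdot)$ depend only on $\Omega$, $M$ and the data. They never depend on time or on the quantity $Q$ of Section~\ref{sec-global}.

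\section{The Green function and the Robin function}\label{sec-green}

Let $G(x,y)=-1/(4\pi|x-y|)$. The function $\GN$ is symmetric and satisfies
\[
\Delta_x\GN=\delta_y-|\Omega|^{-1},\qquad \partial_{n_x}\GN=0,\qquad \int_\Omega\GN(x,y)\dd x=0.
\]
We set $\Theta=\GN-G$ and $R(x)=\Theta(x,x)$. If $\bar u$ denotes the mean of $u$ over $\Omega$, Green's formula reads
\begin{equation}\label{green-formula}
u(x)=\bar u+\int_\Omega\GN(x,z)\Delta u(z)\dd z-\int_{\partial\Omega}\GN(x,z)\partial_nu(z)\dd S_z.
\end{equation}

\subsection{Estimates on the Green function}

We quote two textbook facts. First, the Neumann heat kernel $p_t(x,y)$ of $\Omega$ satisfies
\[
0\le p_t\le Ct^{-3/2}e^{-|x-y|^2/(Ct)}\quad(t\le1),\qquad \big|p_t-|\Omega|^{-1}\big|\le Ce^{-t/C}\quad(t\ge1).
\]
The first bound is \cite[Theorem 3.2.9]{Dav89}, and the second follows from it and the spectral gap. Second, the Neumann problem obeys the Schauder estimates
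\[
\|u-\bar u\|_{C^{k+2,\lambda}(\bar\Omega)}\le C_\lambda\big(\|\Delta u\|_{C^{k,\lambda}(\bar\Omega)}+\|\partial_nu\|_{C^{k+1,\lambda}(\partial\Omega)}\big),\qquad k=0,1,\quad 0<\lambda<1,
\]
and their local versions \cite[Chapter 6]{GT}. In particular $\psi\in C^{2,\lambda}(\bar\Omega)$, and $\psi\in C^{3,\lambda}(\bar\Omega)$ if $\hN\in C^3$.

\begin{lemma}\label{lem-green}
We have $\GN\le C$ and $|\nabla_x^k\GN(x,y)|\le C|x-y|^{-1-k}$ for $k=0,1,2$. The map $y\mapsto\Theta(\cdot,y)$ is smooth from $\Omega$ into $C^3(\bar\Omega)$. In particular $H\in C^3(\Omega)$.
\end{lemma}

\begin{proof}
The formula $\GN=-\int_0^\infty(p_t-|\Omega|^{-1})\dd t$ gives the upper bound and the case $k=0$. The cases $k=1,2$ follow from the local Schauder estimates, rescaled to the ball of radius $|x-y|/2$ about $x$. Finally, $\Theta(\cdot,y)$ solves
\begin{equation}\label{theta-problem}
\Delta\Theta(\cdot,y)=-|\Omega|^{-1},\qquad \partial_{n_z}\Theta(z,y)=-\frac{(z-y)\cdot n_z}{4\pi|z-y|^3}.
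\end{equation}
The boundary datum, as an element of $C^3(\partial\Omega)$, and the mean of $\Theta(\cdot,y)$ both depend smoothly on $y\in\Omega$.
\end{proof}

\subsection{Estimates on the Robin function}

\begin{proposition}\label{prop-robin}
There is a constant $C_0$ such that, for $x,y\in\Omega$,
\[
\GN(x,y)\le C_0-\frac1{4\pi|x-y|},\qquad R(y)\le C_0-\frac1{16\pi d(y)}.
\]
\end{proposition}

\begin{proof}
By convexity, the ray from $y$ in a direction $\omega\in S^2$ meets $\partial\Omega$ at exactly one point $z=y+r(\omega)\omega$. The solid angle is $\mathrm d\omega=(z-y)\cdot n_z|z-y|^{-3}\dd S_z$. The mean of $\Theta(\cdot,y)$ equals that of $-G(\cdot,y)$, so it is bounded uniformly in $y$. Hence \eqref{green-formula} and \eqref{theta-problem} give
\[
\Theta(x,y)=O(1)+\frac1{4\pi}\int_{S^2}\GN\big(x,y+r(\omega)\omega\big)\dd\omega .
\]
Since $\GN\le C$, we get $\Theta\le C$, which is the first claim. Inserting that claim in the same formula, with $x=y$, yields
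\[
R(y)\le C-\frac1{16\pi^2}\int_{S^2}\frac{\mathrm d\omega}{r(\omega)}.
\]
Let $\nu$ be the unit vector from $y$ towards a nearest boundary point. Then $\Omega\subset\{z:(z-y)\cdot\nu<d(y)\}$, so $1/r(\omega)\ge(\omega\cdot\nu)_+/d(y)$. It remains to note that $\int_{S^2}(\omega\cdot\nu)_+\dd\omega=\pi$.
\end{proof}

\section{Local well-posedness}\label{sec-local}

\subsection{Elementary estimates on the electric field}

\begin{lemma}\label{lem-field}
For $\rho$ Lipschitz on $\bar\Omega$, the field $E=\nabla\phi$ given by \eqref{poisson} satisfies
\begin{gather}
|E(x)|\le C+C\int_\Omega\frac{|\rho(y)|}{|x-y|^2}\dd y,\label{E-pointwise}\\
\|E\|_{C^{1/2}}\le C(1+\|\rho\|_\infty),\qquad
\|\nabla E\|_\infty\le C(1+\|\rho\|_\infty)\log(2+\Lip\rho).\label{E-regular}
\end{gather}
\end{lemma}

\begin{proof}
Lemma~\ref{lem-green} gives \eqref{E-pointwise}. With $r=|x-x'|$, splitting the integral at $|y-x|=2r$ gives
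\[
\int_\Omega|\nabla_x\GN(x,y)-\nabla_x\GN(x',y)|\dd y\le Cr(1+|\log r|),
\]
and hence the H\"older bound. Since $\int_\Omega\GN(x,y)\dd y=0$, we may subtract a constant from $\rho$ before differentiating. Thus
\[
\nabla E(x)=\nabla^2\psi(x)+\int_\Omega\nabla_x^2\GN(x,y)\big(\rho(y)-\rho(x)\big)\dd y.
\]
Bound $|\rho(y)-\rho(x)|$ by $|x-y|\Lip\rho$ when $|x-y|\le(2+\Lip\rho)^{-1}$, and by $2\|\rho\|_\infty$ otherwise.
\end{proof}

\subsection{The conservation laws}

Define the pointwise energy
\begin{equation}\label{def-h}
h(t,x,v)=1+\frac{|v|^2}2+\sum_\alpha\big(C_0-\GN(x,\xi_\alpha(t))\big)\ \ge\ 1+\frac{|v|^2}2+\sum_\alpha\frac1{4\pi|x-\xi_\alpha(t)|}.
\end{equation}

\begin{proposition}\label{prop-energy}
There are constants $C,\delta>0$ such that every classical solution satisfies, at all times,
\[
\int_\Pi hf\dd x\dd v\le C,\qquad |\eta_\alpha|\le C,\qquad d(\xi_\alpha)\ge\delta,\qquad |\xi_\alpha-\xi_\beta|\ge\delta\quad(\alpha\ne\beta).
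\]
\end{proposition}

\begin{proof}
Let $\Phi=\phi+\sum_\alpha\GN(\cdot,\xi_\alpha)$ and $e=\frac12|v|^2-\Phi$. Then $F=\nabla\Phi$ and $v\cdot\nabla_xe+F\cdot\nabla_ve=0$. The total energy is
\begin{align*}
\mathcal E={}&\int_\Pi\Big(\frac{|v|^2}2-\psi-\sum_\alpha\GN(x,\xi_\alpha)\Big)f\dd x\dd v-\frac12\iint\GN(x,y)\rho(x)\rho(y)\dd x\dd y\\
&+\sum_\alpha\Big(\frac{|\eta_\alpha|^2}2-\psi(\xi_\alpha)-H(\xi_\alpha)\Big)-\sum_{\alpha<\beta}\GN(\xi_\alpha,\xi_\beta).
\end{align*}
In $\dot{\mathcal E}$, the terms containing $\eta_\alpha$ cancel by \eqref{newton} and the symmetry of $\GN$. Therefore
\[
\dot{\mathcal E}=\int_\Pi e\,\partial_tf=-\int_\Gamma ef\,v\cdot n,\qquad
\frac{\mathrm d}{\mathrm dt}\int_\Pi f=-\int_\Gamma f\,v\cdot n.
\]
Under reflection both boundary integrals vanish.

Under absorption, the mass and the accumulated outflow are each at most the initial mass plus the total inflow, so both are bounded. Since $\GN\le C$, we have $e\ge-C$. The outflow thus raises $\mathcal E$ by at most $C$ in total. Moreover $\int_{\partial\Omega}|\Phi|\dd S\le C$, because $\sup_y\int_{\partial\Omega}|x-y|^{-1}\dd S_x<\infty$. As $g$ is bounded and compactly supported, the inflow also raises $\mathcal E$ by at most $C$.

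In both cases, then, $\mathcal E\le C$ and the mass is bounded. Proposition~\ref{prop-robin} now gives
\[
\int_\Pi hf+\sum_\alpha\Big(\frac{|\eta_\alpha|^2}2+\frac1{32\pi d(\xi_\alpha)}\Big)+\sum_{\alpha<\beta}\frac1{4\pi|\xi_\alpha-\xi_\beta|}\le\mathcal E+C\le C.\qedhere
\]
\end{proof}

\subsection{The velocity lemma and the linear problem}

In this subsection $F\in C([0,T];C^1(\bar\Omega))$ is a given field such that
\begin{equation}\label{admissible}
F\cdot n=\hN\ \text{ on }\partial\Omega,\qquad \sup_t\|F(t)\|_{C^{1/2}}\le A.
\end{equation}
Its characteristics solve $\dot X=V$, $\dot V=F(t,X)$ in $\Omega$. At the wall they are reflected in case \eqref{reflect}, and they begin or end there in case \eqref{absorb}.

The distance $d$ is concave in $\Omega$ and is $C^4$ near $\partial\Omega$ \cite[Lemma 14.16]{GT}. Compose it with a smooth, concave, nondecreasing function that is the identity near $0$ and is constant beyond a small threshold. The result is a concave function $\sigma\in C^4(\bar\Omega)$, comparable to $d$, with $\nabla\sigma=-n$ on $\partial\Omega$. Extend $\hN$ to a positive function $k\in C^1(\bar\Omega)$, and put
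\[
b(x,v)=\tfrac12(v\cdot\nabla\sigma)^2+\sigma\,\big(k-\nabla^2\sigma(v,v)\big)\ \ge\ \tfrac12(v\cdot\nabla\sigma)^2+\sigma\min k .
\]
On $\Gamma$ we have $b=\frac12(v\cdot n)^2$. So $b$ is invariant under reflection and vanishes exactly on $\Gamma_0$.

\begin{lemma}\label{lem-velocity}
Suppose that $|V|+1/b\le L$ at one point of a characteristic. Then $|V|+1/b$ along the whole characteristic, and its number of reflections in $[0,T]$, are bounded in terms of $A$, $L$ and an upper bound for $T$.
\end{lemma}

\begin{proof}
Constants here may depend on $A,L,T$. We have $|V|\le L+AT$, and
\[
\dot b=(V\cdot\nabla\sigma)(k+F\cdot\nabla\sigma)+\sigma\,\big(V\cdot\nabla k-\nabla^3\sigma(V,V,V)-2\nabla^2\sigma(V,F)\big).
\]
By \eqref{admissible}, $k+F\cdot\nabla\sigma$ vanishes on $\partial\Omega$ and is $O(\sqrt\sigma)$ in $\Omega$. Hence $|\dot b|\le Cb$, and so $b\ge1/C$. In particular, the characteristic leaves the wall with normal speed at least $1/C$. Since $\sigma(X)$ has a bounded second derivative between reflections, successive reflections are at least $1/C$ apart in time.
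\end{proof}

Thus characteristics are well defined outside $\Gamma_0$. Their flow preserves Lebesgue measure, because $(v,F)$ is divergence free and $\mathcal R_x$ preserves the flux measure $|v\cdot n|\dd S\dd v\dd t$.

\begin{lemma}\label{lem-linear}
Let $\mathring f,g\ge0$ be compactly supported $C^1$ functions satisfying \eqref{A3}. Let $L$ bound their $C^1$ norms, and also $|v|+1/b$ on their supports. The linear Vlasov equation with field $F$ has a unique solution $f\in C_c^1([0,T]\times\bar\Pi)$ with these data, and $f$ is constant along characteristics. Furthermore:
\begin{enumerate}
\item[(i)] For a constant $K\ge L$, depending only on $A$, $L$ and an upper bound for $T$,
\[
|v|+1/b\le K\ \text{ on }\supp f,\qquad \|\nabla_{x,v}f(t)\|_\infty\le K\exp\int_0^t\|\nabla F(s)\|_\infty\dd s.
\]
\item[(ii)] If $\tilde f$ is a solution with the same data and field $\tilde F$, then $\|f-\tilde f\|_\infty\le T\|F-\tilde F\|_\infty\|\nabla_v\tilde f\|_\infty$.
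\item[(iii)] In the reflection case, if $\mathring f\in C^{1,\lambda}$ and $F\in C^1_{t,x}\cap L^\infty_tC^{1,\lambda}_x$ with $0<\lambda<1$, then $f\in C^{1,\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $f$ by transporting the data along characteristics, and set $f=0$ on $\Gamma_0$. Lemma~\ref{lem-velocity} gives the bound on the support. In particular $f$ vanishes near $\Gamma_0$.

\medskip\noindent{\bf Step 1. Regularity.}
Extend $F$ and the data across $\partial\Omega$ and $t=0$. The flow of the extended field, without reflections, is $C^1$ in all variables. By the implicit function theorem, a $C^1$ function on a hypersurface transversal to this flow extends locally to a unique $C^1$ first integral. The hypersurfaces $\{t=0\}$ and $\R\times(\Gamma\setminus\Gamma_0)$ are transversal. So if $f$ agrees with a $C^1$ first integral near the starting point of a characteristic, the same holds near each later point, through its finitely many reflections.

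The only starting points that need attention are the corners $(0,x,v)$ with $(x,v)\in\Gamma_+$. The characteristics issued from the corners sweep out a hypersurface $\Sigma$. Near a corner, $f$ equals on one side of $\Sigma$ the first integral $u_1$ determined by $\mathring f$. On the other side it equals the first integral $u_2$ determined by the incoming boundary values. In the reflection case these are the reflected outgoing values, which are $C^1$ and are determined by $\mathring f$.

By \eqref{A3}, at the corners $u_1-u_2$ vanishes together with its derivatives in $t$ and along $\Gamma_+$. Its derivative along the flow vanishes too. These directions span $\R^7$, since $v\cdot n\ne0$. Hence $u_1-u_2$ vanishes to first order at the corners and, being a first integral, on $\Sigma$. The two pieces therefore form a $C^1$ function.

Under the hypotheses of (iii), the flow and the hitting times are $C^{1,\lambda}$. So are all the first integrals above, which proves (iii).

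\medskip\noindent{\bf Step 2. Estimates.}
Between reflections, $p=\nabla_{x,v}f(t,X,V)$ satisfies $|\dot p|\le(1+\|\nabla F\|_\infty)|p|$. At an incoming boundary point, the boundary condition gives the derivatives of $f$ in $t$, in $v$ and along $\partial\Omega$. The equation then gives the normal derivative, after division by $v\cdot n$, which is bounded away from zero on the support. Thus $|p|$ is bounded at an entry point, and is multiplied by at most a constant at a reflection. The number of reflections is bounded, so (i) follows.

Along the characteristics of $F$, the difference $f-\tilde f$ starts at zero, is continuous at reflections, and has derivative $(\tilde F-F)\cdot\nabla_v\tilde f$. This proves (ii) and uniqueness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-local}}

\noindent{\bf Step 1. Existence and uniqueness.}
Choose $\varepsilon>0$ so that each $\mathring\xi_\alpha$ is at distance at least $4\varepsilon$ from the wall, from the other charges and from the spatial support of $\mathring f$. Take $L$ as in Lemma~\ref{lem-linear}, with $|\mathring\eta_\alpha|\le L$. Let $F^\varepsilon$ be the field $F$ of \eqref{vlasov} with the singular part $G$ of the charge terms smoothed in $\{|x-\xi_\alpha|<\varepsilon\}$.

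Consider the set $\mathcal K$ of $\rho\in C([0,\tau]\times\bar\Omega)$ such that
\[
\rho(0)=\int\mathring f\dd v,\qquad |\rho|\le L|B_{L+1}|,\qquad \Lip\rho\le K_1,
\]
where $\tau\le1$ and $K_1$ are chosen below. It is complete in the uniform norm. For $\rho\in\mathcal K$, the field $E$ obeys \eqref{E-regular}. It belongs to $C_tC^1_x$ by the Schauder estimates, since $\rho\in C_tC^{1/2}_x$.

Solve \eqref{newton} with this field. For small $\tau$, each charge moves by at most $\varepsilon$. Then $F^\varepsilon$ satisfies \eqref{admissible}, with $A$ depending only on $\varepsilon$ and $L$. Lemma~\ref{lem-linear} provides $f$, and a constant $K$ independent of $K_1$. For small $\tau$, the particles have speed at most $L+1$ and move by at most $\varepsilon$. So $F^\varepsilon=F$ on $\supp f$. Fix $K_1=2K|B_{L+1}|$. By Lemma~\ref{lem-linear}(i), the new density $\rho'=\int f\dd v$ lies in $\mathcal K$ once $\tau\|\nabla F^\varepsilon\|_\infty\le\log2$, which holds for small $\tau$.

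For two elements of $\mathcal K$, Lemma~\ref{lem-green} and Gr\"onwall's inequality for \eqref{newton} give $\|F^\varepsilon_1-F^\varepsilon_2\|_\infty\le C_{\varepsilon,L}\|\rho_1-\rho_2\|_\infty$. By Lemma~\ref{lem-linear}(ii),
\[
\|\rho'_1-\rho'_2\|_\infty\le C_{\varepsilon,L}\,\tau\,\|\rho_1-\rho_2\|_\infty .
\]
So $\rho\mapsto\rho'$ is a contraction for some $\tau=\tau(\varepsilon,L)>0$, and its fixed point gives a classical solution. Conversely, every classical solution on $[0,T]$ solves the smoothed problem for small $\varepsilon$. The same difference estimate, on successive short intervals, proves uniqueness.

\medskip\noindent{\bf Step 2. Regularity.}
Since $\rho\in C^1([0,T]\times\bar\Omega)$, we have $\phi\in C^1_tC^1_x\cap C_tC_x^{2,\lambda}$ for every $\lambda<1$. In the reflection case with smoother data, Lemma~\ref{lem-linear}(iii) applied to $F^\varepsilon$ gives $f\in C^{1,\lambda}$. The Schauder estimates then give $\phi\in L^\infty_tC_x^{3,\lambda}$.

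\medskip\noindent{\bf Step 3. Continuation.}
Suppose that $T_*<\infty$ and that the quantity in the theorem is bounded. Then $\rho$ is bounded, and by Proposition~\ref{prop-energy} a single $\varepsilon$ and a single $A$ serve on all of $[0,T_*)$. Lemma~\ref{lem-linear}(i) bounds $1/b$ on $\supp f$. Together with \eqref{E-regular}, it also shows that $\ell(t)=\log(2+\|\nabla_{x,v}f(t)\|_\infty)$ satisfies
\[
\ell(t)\le C'+C'\int_0^t\ell(s)\dd s,\qquad t<T_*,
\]
with $C'$ independent of $t$. Hence $\ell$ is bounded. Each $f(t_0)$ satisfies \eqref{A3} at time $t_0$, being the trace of a $C^1$ solution. We can therefore restart Step 1 at any $t_0<T_*$ with the same $\varepsilon$, $L$ and $\tau$. This contradicts the maximality of $T_*$.\qed

\section{The global existence for both boundary conditions}\label{sec-global}

Let $f,\{\xi_\alpha,\eta_\alpha\}$ be the solution of Theorem~\ref{thm-local}. A \emph{particle} is a characteristic on which $f>0$. By Lemma~\ref{lem-linear}, $f\le C$. By Proposition~\ref{prop-energy}, $h\le C$ on the supports of $\mathring f$ and $g$, that is, at the starting point of every particle.

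Let $Q_*\ge1$ be a constant, larger than all $|\eta_\alpha|$, to be fixed in the proof of Lemma~\ref{lem-main}. Define $Q(t)\ge Q_*$ by
\[
Q(t)^2=\max\Big\{Q_*^2,\ \sup\{h(s,x,v):s\le t,\ f(s,x,v)>0\}\Big\}.
\]
By \eqref{def-h} and the continuation criterion, Theorem~\ref{thm-global} follows from the next bound.

\begin{proposition}\label{prop-Q}
For all $t<T_*$, we have $Q(t)\le Ce^{Ct}$.
\end{proposition}

Fix a number $Q\ge Q_*$ and an interval $I=[t_0,t_1]\subset[0,T_*)$ such that
\begin{equation}\label{interval}
h\le Q^2\ \text{ on }\supp f(t)\text{ for }t\in I,\qquad |I|\le\frac{\delta}{12Q}.
\end{equation}
All particles then have speed at most $2Q$ during $I$. For a particle $(X,V)$, let $I_X\subset I$ be the interval during which it is present. In the reflection case $I_X=I$.

\subsection{Preliminary estimates}

For $P\ge1$ and $x\in\bar\Omega$ we have the standard bound
\begin{equation}\label{rough}
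\iint_{|w|\le2P}\frac{f(t,y,w)}{|x-y|^2}\dd y\dd w\le CP^{4/3}.
\end{equation}
Indeed, where $|x-y||w|\ge P^{-2/3}$, the integrand is at most $P^{4/3}|w|^2f$, and Proposition~\ref{prop-energy} applies. The remaining region contributes at most $C\int_{|w|\le2P}P^{-2/3}|w|^{-1}\dd w\le CP^{4/3}$.

Take $P=Q$, and use \eqref{E-pointwise}, Lemma~\ref{lem-green} and Proposition~\ref{prop-energy}. On $I$ this gives
\begin{equation}\label{forces}
|E|+|\dot\eta_\alpha|\le CQ^{4/3},\qquad F=\sum_\alpha\frac{x-\xi_\alpha}{4\pi|x-\xi_\alpha|^3}+O(Q^{4/3}).
\end{equation}
Along a particle, $h$ is continuous at reflections. Between them,
\begin{equation}\label{hdot}
|\dot h|=\Big|V\cdot E-\sum_\alpha\eta_\alpha\cdot\nabla_y\GN(X,\xi_\alpha)\Big|\le2Q|E(t,X)|+C\sum_\alpha\frac1{|X-\xi_\alpha|^2}.
\end{equation}

\subsection{Estimates on one and two particles}

\begin{lemma}\label{lem-one}
Every particle satisfies
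\[
\sum_\alpha\int_{I_X}\frac{\mathrm dt}{|X-\xi_\alpha|^2}\le CQ,\qquad \Var_{I_X}V\le CQ.
\]
\end{lemma}

\begin{proof}
{\bf Case I.} At some time, $|X-\xi_\alpha|\le\delta/2$ for some $\alpha$. Put $z=X-\xi_\alpha$. Since $|\dot z|\le3Q$, \eqref{interval} gives $|z|\le3\delta/4$ throughout $I_X$. The particle thus stays at distance at least $\delta/4$ from the wall and from the other charges. By \eqref{radial} and \eqref{forces},
\[
\frac{\mathrm d^2}{\mathrm dt^2}|z|\ge\frac1{4\pi|z|^2}-CQ^{4/3}.
\]
The first derivative of $|z|$ is at most $3Q$ in absolute value, so integration gives the first bound. There are no reflections, so the second bound follows from the first and \eqref{forces}.

{\bf Case II.} The particle stays at distance more than $\delta/2$ from every charge. The first bound is then clear, and $|F(t,X)|\le CQ^{4/3}$. It remains to sum the jumps $[V]$ at the reflections.

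Fix a point $x_0\in\Omega$ and put $m=(X-x_0)\cdot V$. Then $|m|\le CQ$, and $\dot m\le CQ^2$ between reflections. At a reflection, $[V]=-|[V]|\,n$, and $(X-x_0)\cdot n\ge d(x_0)$ by convexity. So $m$ drops by at least $d(x_0)|[V]|$. Consequently
\[
d(x_0)\sum|[V]|\le2\sup|m|+CQ^2|I|\le CQ.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-two}
Any two particles $(X,V)$ and $(Y,W)$ satisfy
\[
\int_{I_X\cap I_Y}\frac{|(X-Y)\times(V-W)|^2}{|X-Y|^3}\dd t\le CQ,
\]
where the integrand is taken to be zero when $X=Y$.
\end{lemma}

\begin{proof}
Put $z=X-Y$ and $r=(|z|^2+\varepsilon^2)^{1/2}$ with $\varepsilon>0$. Between reflections,
\[
\frac{\mathrm d}{\mathrm dt}\frac{z\cdot\dot z}r=\frac{|z\times\dot z|^2+\varepsilon^2|\dot z|^2}{r^3}+\frac{z\cdot\ddot z}r\ge\frac{|z\times\dot z|^2}{r^3}-|\ddot z|.
\]
At a reflection, $z\cdot\dot z/r$ jumps by at most $|[\dot z]|$. Also $|z\cdot\dot z/r|\le4Q$. Hence, by Lemma~\ref{lem-one},
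\[
\int_{I_X\cap I_Y}\frac{|z\times\dot z|^2}{r^3}\dd t\le8Q+\Var_{I_X}V+\Var_{I_Y}W\le CQ.
\]
Let $\varepsilon\to0$ and use monotone convergence.
\end{proof}

\subsection{The estimate on the electric field}

\begin{lemma}\label{lem-main}
If $Q_*$ is large enough, every particle satisfies $\displaystyle\int_{I_X}|E(t,X(t))|\dd t\le C$.
\end{lemma}

\begin{proof}
By \eqref{hdot}, \eqref{forces} and Lemma~\ref{lem-one}, the value of $h$ along any particle changes during $I$ by at most $CQ^{4/3}$. Fix $Q_*$ so large that this is at most $\frac12Q^{3/2}$ for all $Q\ge Q_*$, and that $h<\frac12Q_*^{3/2}$ at all starting points. A particle with $h>Q^{3/2}$ at some time in $I$ then cannot have entered $\Omega$ during $I$. At time $t_0$ it was present, and it belonged to
\[
\mathcal S=\{(y,w):h(t_0,y,w)\ge\tfrac12Q^{3/2}\}.
\]
By Proposition~\ref{prop-energy},
\begin{equation}\label{fast-mass}
\int_{\mathcal S}f(t_0)\dd y\dd w\le CQ^{-3/2}.
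\end{equation}

For $t\in I_X$ and $(y,w)\in\supp f(t)$, write $z=X(t)-y$ and $u=V(t)-w$. Split $\supp f(t)$ into
\[
A_1=\{h\le Q^{3/2}\},\qquad A_2=\{|z\times u|^2\le Q^{-1/2}|z|\}\setminus A_1,
\]
and the remainder $A_3$. Let $\mathcal J_i(t)=\iint_{A_i}|z|^{-2}f(t,y,w)\dd y\dd w$. By \eqref{E-pointwise} and \eqref{interval}, it suffices to prove that $\int_{I_X}\mathcal J_i\dd t\le C$ for $i=1,2,3$.

On $A_1$ we have $|w|\le2Q^{3/4}$. So \eqref{rough} gives $\mathcal J_1\le CQ$, which suffices since $|I|\le C/Q$.

On $A_2$, for fixed $y\ne X(t)$, the velocity $w$ lies in $\bar B_{2Q}$ and in a cylinder with axis $V(t)+\R z$ and cross-section $\pi Q^{-1/2}/|z|$. The volume of this set is at most
\[
C\min\Big\{Q^3,\frac{Q^{1/2}}{|z|}\Big\}\le C\,(Q^3)^{1/5}\Big(\frac{Q^{1/2}}{|z|}\Big)^{4/5}=\frac{CQ}{|z|^{4/5}}.
\]
Thus $\mathcal J_2\le CQ\int_\Omega|z|^{-14/5}\dd y\le CQ$, which again suffices.

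On $A_3$ we have $|z|^{-2}\le Q^{1/2}|z\times u|^2/|z|^3$, and every particle in $A_3$ comes from $\mathcal S$. Let $(Y,W)$ be the particle located at $(y,w)\in\mathcal S$ at time $t_0$. The flow preserves measure and transports $f$. Lemma~\ref{lem-two} and \eqref{fast-mass} therefore give
\begin{align*}
\int_{I_X}\mathcal J_3\dd t&\le Q^{1/2}\int_{\mathcal S}f(t_0,y,w)\int_{I_X\cap I_Y}\frac{|(X-Y)\times(V-W)|^2}{|X-Y|^3}\dd t\dd y\dd w\\
&\le Q^{1/2}\cdot CQ^{-3/2}\cdot CQ\le C.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition~\ref{prop-Q}}

By \eqref{hdot} and Lemmas~\ref{lem-one} and \ref{lem-main}, along any particle $h$ changes by at most $CQ$ on an interval satisfying \eqref{interval}.

Let $0\le s<t<T_*$. Take $Q=Q(t)$, and cut $[s,t]$ into at most $1+C(t-s)Q(t)$ such intervals. Every particle has $h\le Q(s)^2$ at time $s$, or at its time of entry if that is later. Hence, for some constant $C_1$,
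\[
Q(t)^2\le Q(s)^2+C_1Q(t)+C_1(t-s)Q(t)^2.
\]
Now $C_1Q(t)\le\frac14Q(t)^2+C_1^2$. So whenever $t-s\le1/(4C_1)$,
\[
Q(t)^2\le2Q(s)^2+2C_1^2.
\]
Iterating from $Q(0)=Q_*$ gives $Q(t)\le Ce^{Ct}$. This proves Proposition~\ref{prop-Q}, and with it Theorem~\ref{thm-global}.\qed

\end{document}
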